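# Finitary models for boundedness properties of recursive schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salvati and Walukiewicz constructed finitary models of the λY-calculus for automata with trivial acceptance conditions and divergence testing. The construction was later extended to monadic second-order logic (MSO). We give an effective finitary model for every property of $\mathrm{MSO{+}U^{fin}}$, an extension of MSO that can express unboundedness. We also show that no such theorem holds for cost automata. There is a fixed automaton, with a trivial acceptance condition and one counter that is never reset, whose language no finitary model recognizes. Its model-checking problem is undecidable for schemes of order 2, the least possible order. This answers a question of Barozzini, Clemente, Colcombet and Parys.

## 1. Introduction

This paper is about the properties of Böhm trees that can be read off the value of a λY-term in a model that is finite at every type. Such a model gives more than a decision procedure. It summarizes each higher-order program fragment by a finite amount of information, valid in all contexts of all orders.

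The main theorem of Salvati and Walukiewicz [SW15a] provides a model for every *insightful TAC automaton*: a tree automaton with a trivial acceptance condition that can detect divergence. To our knowledge, its strongest extension so far covers MSO [SW15b, GM15]. Here we consider properties that ask whether some quantity is bounded, and these are in general not MSO-definable.

Our main result, Theorem 5.2, is that every sentence of $\mathrm{MSO{+}U^{fin}}$ is recognized by an effective finitary model. The central step is a model for unboundedness. Its base lattice depends only on the property, and not on the order of the terms to be evaluated. It uses two symbolic numbers, and its fixpoint operator performs an induction on one of them. The difficulty is to show that two numbers suffice at all orders.

The natural next goal would be a model for every alternating B-automaton, that is, every parity automaton with counters that must stay bounded. Model checking against these automata is decidable for *safe* schemes, and the question for arbitrary schemes was left open in [BCCP]. Theorem 3.3 shows that this goal cannot be reached. Adding a single counter to a TAC automaton already excludes every finitary model, effective or not, and makes model checking undecidable.

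**Related work.** Ong [Ong06] proved that MSO model checking of schemes is decidable. Models for weak MSO appear in [SW17, PT16], and for MSO in [SW15b, GM15]. Decidability is known for unboundedness [CPSW16], for $\mathrm{MSO{+}U^{fin}}$ [Par20], and for a weak logic with unboundedness of tuples [BP24]. These results use transformations of schemes, or type systems parametrized by the order of the whole term. What is new in Theorem 5.2 is therefore the model, and not decidability.

We borrow several ideas. Selecting a path once per order, at a logarithmic loss each time, comes from [CPSW16, Par17]. Analysing terms through the Krivine machine follows [SW14]. Our induction rule resembles those of sized types [HPS96], and our two kinds of arguments resemble modal contexts [DP01] and the colours of [GM15]. Section 5 adapts the reflection of [SW15a]. Storing a counter together with its complement, as in Section 3, is a classical device for Petri nets.

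**Organization of the paper.** Section 2 fixes the definitions and states the results we import. Section 3 exhibits the automaton that has no model. Section 4 constructs the model for unboundedness. Section 5 composes models and derives the main theorem.

## 2. Preliminaries

### 2.1. λY-calculus and models

Types are built from $0$ with $\to$. We put $\mathit{order}(0)=0$ and $\mathit{order}(\alpha\to\beta)=\max(1+\mathit{order}(\alpha),\mathit{order}(\beta))$. A *tree signature* $\Sigma$ is a finite set of constants with types of the form $0^r\to0$. Terms are simply typed λ-terms over $\Sigma$ and the fixpoint constants $Y$, with the rules β and $YM\to_\delta M(YM)$. For a closed term $M$ of type $0$, the Böhm tree $BT(M)$ is a ranked tree over $\Sigma\cup\{\Omega\}$, where $\Omega$ marks unsolvable subterms.

**Definition 2.1.** A *model* $\mathcal S$ consists of sets $\mathcal S_\alpha$, application operations $\mathcal S_{\alpha\to\beta}\times\mathcal S_\alpha\to\mathcal S_\beta$, and values $[\![M]\!]^v$ that depend only on the restriction of the valuation $v$ to the free variables of $M$. We require that βδ-convertible terms have equal values, and that
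$$[\![x]\!]^v=v(x),\qquad [\![MN]\!]^v=[\![M]\!]^v\cdot[\![N]\!]^v,\qquad [\![\lambda x.M]\!]^v\cdot d=[\![M]\!]^{v[d/x]}.$$
The model is *finitary* if every $\mathcal S_\alpha$ is finite, and *effective* if these sets and the values of terms are computable. It *recognizes* a property of trees if there is $F\subseteq\mathcal S_0$ such that, for every closed $M$ of type $0$, the tree $BT(M)$ has the property iff $[\![M]\!]\in F$.

We do not require an element of $\mathcal S_{\alpha\to\beta}$ to be determined by its action on $\mathcal S_\alpha$. The definition thus covers both the models of [SW15a] and categorical models such as that of [GM15]. Finite products of effective finitary models are again such models.

**Theorem 2.2** ([SW15b]; see also [GM15]). *For every MSO sentence one can construct an effective finitary model recognizing it.*

We use this theorem only for terms whose Böhm trees do not contain $\Omega$.

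### 2.2. Prefix automata and the quantifier U

The formula $\mathsf UX.\Phi$ says that $\Phi$ holds for arbitrarily large finite sets $X$ [Boj04]. The logic $\mathrm{MSO{+}U^{fin}}$ [Par20] has variables for arbitrary sets and variables for finite sets. It extends MSO by allowing $\mathsf UX.\Phi$ whenever all free variables of $\Phi$ are of the second kind.

A *prefix automaton* has a finite set of states $Q$, an initial state $q^0$, a set of *important* states, and transitions $(q,a,q_1,\dots,q_r)$. Here $q\in Q$, the letter $a$ has arity $r$, and $q_l\in Q\cup\{\top\}$. A *run* labels finitely many nodes with states, consistently with the transitions, and all other nodes with $\top$. Children of $\top$-nodes are $\top$-nodes. The automaton is *unbounded* on a tree if it has runs from $q^0$ with arbitrarily many occurrences of important states.

A property is *basic* if it is MSO-definable or says that a given prefix automaton is unbounded. A *basic relabelling* adds to the label of every node the truth values, in the subtree of that node, of finitely many fixed basic properties.

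**Theorem 2.3** ([Par20, Section 3]). *For every sentence of $\mathrm{MSO{+}U^{fin}}$ over a finite ranked alphabet, one can construct a finite sequence of basic relabellings and a set of labels such that a tree satisfies the sentence iff, after these relabellings, its root label belongs to the set.*

## 3. Finitary models and TAC automata with a counter

Take the signature with binary constants $\mathsf{and}$ and $\mathsf{or}$, a unary constant $\mathsf s$, and a leaf $\mathsf{nil}$. A *selection* in a tree is a prefix of it that keeps one child of each of its $\mathsf{or}$-nodes and all children of its other nodes. A tree is *$n$-bounded* if it has a selection with at most $n$ letters $\mathsf s$ on every branch. Let $B$ be the set of trees that are $n$-bounded for some $n$.

So $B$ is the language of a TAC automaton that guesses a selection and increments a counter at each selected $\mathsf s$. We call a closed term of type $0$ $n$-bounded when its Böhm tree is. We identify the number $a$ with the term $\mathsf s^a\,\mathsf{nil}$.

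We will relate $B$ to a finite satisfiability problem. Fix relation symbols $R_1,\dots,R_r$ of positive arities, and consider the formulas
$$\Phi::=R_l(\vec t\,)\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\forall\vec x\in R_l.\,\Phi ,$$
where each argument $t$ is $0$, $x$ or $x+1$. A *structure* is a finite set of facts $R_l(\vec a)$, with $\vec a$ a tuple of natural numbers.

We translate formulas to terms of type $0$. The translation uses a variable $k_l$ of type $0^{\mathrm{arity}(R_l)}\to0$ for each $l$, and a variable $p$:
$$
\begin{aligned}
|R_l(\vec t\,)|&=k_l\,\vec t,\qquad |\Phi\wedge\Psi|=\mathsf{and}\,|\Phi|\,|\Psi|,\qquad |\Phi\vee\Psi|=\mathsf{or}\,|\Phi|\,|\Psi|,\\
|\forall\vec x\in R_l.\,\Psi|&=p\;k_1\cdots k_{l-1}\,\big(\lambda\vec x.\,\mathsf{and}\,(k_l\,\vec x)\,|\Psi|\big)\,k_{l+1}\cdots k_r .
\end{aligned}
$$
For a sentence $\Phi$ we put
$$M_\Phi=Y(\lambda p\,\vec k.\,|\Phi|)\;T_1\cdots T_r,$$
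where $T_l$ joins all its arguments with $\mathsf{and}$.

**Lemma 3.1.** *$BT(M_\Phi)\in B$ iff $\Phi$ holds in some structure.*

*Proof.* Consider a bound $n$. For a tuple $\vec K$ of closed terms, let $F(\vec K)$ be the set of facts $R_l(\vec a)$ such that $K_l\vec a$ is $n$-bounded. In particular, $F(\vec T)$ is the finite set of facts whose entries are at most $n$.

If the free variables of $\Psi$ are instantiated by numbers, write $|\Psi|_{P,\vec K}$ for $|\Psi|[P/p,\vec K/\vec k]$. For $\Psi=\forall\vec x\in R_l.\Psi'$, this term has the form $P\vec K'$, where
$$F(\vec K')=F(\vec K)\setminus\{R_l(\vec a): |\Psi'(\vec a)|_{P,\vec K}\text{ is not $n$-bounded}\}.\tag{1}$$

Suppose that $M_\Phi$ is $n$-bounded, and let $P=Y(\lambda p\vec k.|\Phi|)$. Among the tuples $\vec K$ such that $P\vec K$ is $n$-bounded and $F(\vec K)$ is finite, choose one with $F(\vec K)$ minimal. We claim that $\Psi$ holds in $F(\vec K)$ whenever $|\Psi|_{P,\vec K}$ is $n$-bounded.

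The proof is by induction on $\Psi$, and only the quantifier needs an argument. In that case $P\vec K'$ is $n$-bounded and $F(\vec K')\subseteq F(\vec K)$. By minimality the two sets are equal. By (1), the term $|\Psi'(\vec a)|_{P,\vec K}$ is then $n$-bounded for every $R_l(\vec a)\in F(\vec K)$, and the induction hypothesis applies. Since $P\vec K=_{\beta\delta}|\Phi|_{P,\vec K}$, the sentence $\Phi$ holds in $F(\vec K)$.

Conversely, let $\Phi$ hold in a structure $\mathfrak M$ whose entries are at most $n$. Call a closed term $P$ *adequate* if $P\vec K$ is $n$-bounded whenever $\mathfrak M\subseteq F(\vec K)$. For such $P$ and $\vec K$, induction on $\Psi$ using (1) shows that $|\Psi|_{P,\vec K}$ is $n$-bounded whenever $\Psi$ holds in $\mathfrak M$. Hence all the terms
$$P_0=\lambda\vec k.\,\mathsf{nil},\qquad P_{m+1}=(\lambda p\vec k.|\Phi|)\,P_m$$
are adequate, and every $P_m\vec T$ is $n$-bounded.

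For fixed $n$, being $n$-bounded is recognized by a TAC automaton that accepts $\Omega$ and $\mathsf{nil}$ from every state. By [SW15a, Section 3], it is recognized by the monotone model over sets of states in which $Y$ is the greatest fixpoint. In this finitary model $P_0$ denotes the greatest element. So for large $m$ the terms $P_m\vec T$ and $M_\Phi$ have the same value, and $M_\Phi$ is $n$-bounded. ∎

Next we encode deterministic register machines. Their instructions are "increment register $l$ and go to $q'$", "if register $l$ is at most register $m$ go to $q'$, else to $q''$", and "halt". The input is placed in the first register, and the other registers start at $0$.

A counter of a Minsky machine can be stored as the difference of two such registers, and a further register can count steps. We can therefore fix a machine for which the set $H$ of inputs on which the registers stay bounded is r.e.-complete.

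**Lemma 3.2.** *There is a computable sequence of sentences $\Phi_n$ such that $\Phi_n$ holds in some structure iff $n\in H$. Moreover, there is a closed term $C$ with $M_{\Phi_n}=_\beta C\,\underline n$ for all $n$, where the $\underline n$ are Church numerals of a fixed type.*

*Proof.* We use a binary relation $A$, and for each control state $q$ a relation $R_q$ with two arguments per register. Bold letters denote pairs of variables, $\mathbf x=(x,\bar x)$. Define
$$\mathbf x\preceq\mathbf y:=A(x,\bar y),\qquad \mathbf x\prec\mathbf y:=A(x+1,\bar y),\qquad \mathbf x\ll\mathbf y:=A(x+1,\bar y+1),$$
$$\mathit{Next}(\mathbf x;\mathbf y.\Psi):=A(x+1,0)\wedge\forall\mathbf y\in A.\,(\mathbf y\preceq\mathbf x\ \vee\ \mathbf x\ll\mathbf y\ \vee\ \Psi).$$
For an increment and for a test, respectively, let $\mathit{step}_q(\vec{\mathbf x})$ be
$$\mathit{Next}\big(\mathbf x_l;\mathbf y.R_{q'}(\vec{\mathbf x}[\mathbf y/\mathbf x_l])\big)\qquad\text{and}\qquad (R_{q'}(\vec{\mathbf x})\vee\mathbf x_m\prec\mathbf x_l)\wedge(R_{q''}(\vec{\mathbf x})\vee\mathbf x_l\preceq\mathbf x_m).$$
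Let $I_0(\mathbf x)=R_{q_0}(\mathbf x,\mathbf z,\dots,\mathbf z)$, where $q_0$ is the initial state, and let $I_{n+1}(\mathbf x)=\mathit{Next}(\mathbf x;\mathbf y.I_n(\mathbf y))$. The sentence $\Phi_n$ is
$$A(0,0)\ \wedge\ \forall\mathbf z\in A.\big(A(0,\bar z+1)\vee I_n(\mathbf z)\big)\ \wedge\bigwedge_{q\text{ not halting}}\forall\vec{\mathbf x}\in R_q.\,\mathit{step}_q(\vec{\mathbf x}).$$

By induction on formulas, if $\Psi(\vec a)$ holds in a structure and $\vec b\le\vec a$ coordinatewise, then $\Psi(\vec b)$ holds in the downward closure of that structure. So we may consider only downward closed structures, and in these we may restrict quantifiers to maximal tuples.

In such a structure with $A\neq\emptyset$, list the maximal pairs of $A$ as $c_k=(a_k,b_k)$, with $a_0<\dots<a_N$ and $b_0>\dots>b_N$. A pair is in $A$ iff it lies below some $c_k$. Therefore
$$c_k\preceq c_l\iff k\le l,\qquad c_k\prec c_l\iff k<l,\qquad c_k\ll c_l\iff k+1<l .$$
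Likewise, $A(a_k+1,0)$ holds iff $k<N$, and $A(0,b_k+1)$ holds iff $k>0$. It follows that $\mathit{Next}(c_k;\mathbf y.\Psi)$ holds iff $k<N$ and $\Psi(c_{k+1})$ holds.

Code the register value $k$ by $c_k$. The second conjunct of $\Phi_n$ says that $n\le N$ and that the code of the initial configuration is in $R_{q_0}$. On the code of a configuration, $\mathit{step}_q$ says that the next configuration has values at most $N$ and that its code is in the appropriate relation.

So if $\Phi_n$ holds, the registers never exceed $N$. Conversely, if they never exceed some $N$, we satisfy $\Phi_n$ by taking $A=\{(a,b):a+b\le N\}$ and letting the $R_q$ be the downward closures of the codes of reachable configurations.

For the last assertion, let $J=\lambda x\bar x.|I_0(\mathbf x)|$. Let $G$ be $\lambda g\,x\bar x.|\mathit{Next}(\mathbf x;\mathbf y.\Psi)|$ with $g\,y\,\bar y$ in place of $|\Psi|$. Then $|I_n(\mathbf z)|=_\beta\underline n\,G\,J\,z\,\bar z$, and the rest of $M_{\Phi_n}$ does not depend on $n$. ∎

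**Theorem 3.3.** *No finitary model recognizes $B$. Deciding whether the tree generated by a scheme of order 2 belongs to $B$ is r.e.-complete.*

*Proof.* By the two lemmas, $BT(C\,\underline n)\in B$ iff $n\in H$. In a finitary model the sequence $[\![\underline n]\!]$ is ultimately periodic, because $[\![\underline{n+1}]\!]=[\![\mathit{succ}]\!]\cdot[\![\underline n]\!]$. If the model recognized $B$, then $H$ would be ultimately periodic, which is false.

To present $M_\Phi$ as a scheme, make $p$ a nonterminal. Turn each abstraction $\lambda\vec x$ into a nonterminal that takes its other free variables as additional parameters. All parameters have order at most 1, so the scheme has order 2. This gives hardness. The problem is r.e. because $n$-boundedness is decidable for each $n$. ∎

The order is optimal. Schemes of order at most 1 are safe, and model checking against alternating B-automata is decidable for safe schemes [BCCP].

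The *diagonal problem* of [BCCP] asks whether a language of finite trees contains, for every $n$, a tree with at least $n$ occurrences of each given letter on every branch. It too is decidable for safe schemes.

**Corollary 3.4.** *The diagonal problem for trees is undecidable for nondeterministic schemes of order 2, even for one letter.*

*Proof.* In $M_\Phi$, read $\mathsf{and}$ as nondeterministic choice. If a generated tree has more than $n$ letters $\mathsf s$ on every branch, then $M_\Phi$ is not $n$-bounded, since every selection shares a branch with that tree.

Conversely, if $M_\Phi$ is not $n$-bounded, then by König's lemma this is witnessed at a finite depth. Induction on that depth resolves the $\mathsf{and}$-nodes so that every branch meets $n+1$ letters $\mathsf s$ within that depth. The resulting tree is finite, because the subtree at every $\mathsf s$-node is a number. ∎

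## 4. A model for unboundedness

In this section we fix a prefix automaton $\mathcal A$ over $\Sigma$. It has no transitions on $\Omega$; divergence is treated in Section 5.

### 4.1. Model construction and basic properties

Let $W$ be the set of the eight formal sums of distinct symbols among $\mathsf i,\mathsf j,1$, including the empty sum $0$. We call them *weights*, and think of $\mathsf i$ and $\mathsf j$ as unknown natural numbers. Define finite lattices, ordered by inclusion, coordinatewise and pointwise respectively:
$$\mathcal E_0=\mathcal P(Q\times W),\qquad \mathcal K_\alpha=\{(t,h)\in\mathcal E_\alpha^2: t\le h\},\qquad \mathcal E_{\alpha\to\beta}=\mathrm{mon}[\mathcal K_\alpha\to\mathcal E_\beta].$$
A pair $(q,w)$ promises a run from $q$ with at least $w$ important nodes. In an argument $(t,h)$, the component $t$ records what holds for all values of $\mathsf i,\mathsf j$, and $h$ records what holds for their current values.

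A constant $a$ of arity $r$ maps $(t_1,h_1),\dots,(t_r,h_r)$ to the set of all pairs
$$\Big(q,\ \varepsilon+\sum_{l:\,q_l\ne\top}w_l\Big)\in Q\times W$$
such that $(q,a,q_1,\dots,q_r)$ is a transition and $(q_l,w_l)\in h_l$ whenever $q_l\neq\top$. Here $\varepsilon=0$ is always allowed, and $\varepsilon=1$ is allowed if $q$ is important.

#### 4.1.1. Patterns

A *pattern* of type $0$ is a pair $(q,w)$. A pattern of type $\alpha\to\beta$ is an expression $(t,L)\to\sigma$, where $t\in\mathcal E_\alpha$, $L$ is a set of patterns of type $\alpha$, and $\sigma$ is a pattern of type $\beta$. There are finitely many patterns of each type.

A pattern $\sigma$ of type $\alpha$ denotes an element $\langle\sigma\rangle\in\mathcal E_\alpha$. We put $\langle(q,w)\rangle=\{(q,w)\}$ and $\langle L\rangle=\bigvee_{\tau\in L}\langle\tau\rangle$. The function $\langle(t,L)\to\sigma\rangle$ takes the value $\langle\sigma\rangle$ on arguments above $(t,t\vee\langle L\rangle)$, and $\bot$ elsewhere. Thus
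$$\langle(t,L)\to\sigma\rangle\le\varphi\quad\text{iff}\quad\langle\sigma\rangle\le\varphi(t,t\vee\langle L\rangle).\tag{2}$$

The elements $t$ inside a pattern are regarded as opaque labels. A pattern is *pure* if none of its weights contains the symbol $1$. For a pure $\sigma$, we write $\sigma[w,w']$ for the result of replacing $\mathsf i$ by $w$ and $\mathsf j$ by $w'$ in all its weights, leaving the labels unchanged.

#### 4.1.2. Interpretation of fixpoints

For $\varphi\in\mathcal E_{\alpha\to\alpha}$ and $t,h\in\mathcal E_\alpha$, let $\varphi^*_t(h)$ be the least $x\ge t\vee h$ with $\varphi(t,x)\le x$. It is obtained by iterating $x\mapsto x\vee\varphi(t,x)$ from $t\vee h$, and is monotone in $\varphi$, $t$ and $h$.

**Definition 4.1.** An element $t\in\mathcal E_\alpha$ is *saturated* for $\varphi$ if $\varphi(t,t)\le t$ and, for every pure pattern $\sigma$,
$$\langle\sigma[\mathsf i,0]\rangle\le t\ \text{ and }\ \langle\sigma[\mathsf i,\mathsf j+1]\rangle\le\varphi^*_t\big(\langle\sigma[\mathsf i+1,\mathsf j]\rangle\big)\quad\text{imply}\quad\langle\sigma[0,\mathsf j]\rangle\le t.\tag{3}$$

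Informally, $\mathsf i$ counts the contribution of the recursive calls already made, and $\mathsf j$ that of the calls still to come. The second premise moves one unit between the two.

The premises of (3) are monotone in $t$ and $\varphi$. So there is a least saturated element $\mathit{sat}(\varphi)$, and it is monotone in $\varphi$. It is reached from $\bot$ by repeatedly joining $\varphi(t,t)$ or a conclusion of (3).

This element need not be a fixpoint. However, the iterates of $x\mapsto\varphi(x,x)$ from $\mathit{sat}(\varphi)$ decrease, so they reach a fixpoint within $|\mathcal E_\alpha|$ steps. We call it $\mathrm{Fix}(\varphi)$. This downward iteration is the same device as in [SW15a]. For $(\varphi,\psi)\in\mathcal K_{\alpha\to\alpha}$ we put
$$[\![Y]\!](\varphi,\psi)=\psi^*_{t}(\bot),\qquad\text{where }t=\mathrm{Fix}(\varphi).$$
This is a monotone function, and $[\![Y]\!](\varphi,\varphi)=t$. Since $t=\varphi(t,t)\le\psi(t,t)$, the iterates of $\psi(t,\cdot)$ from $t$ increase. Hence $[\![Y]\!](\varphi,\psi)$ is a fixpoint of $\psi(t,\cdot)$.

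#### 4.1.3. Interpretation of terms

Let $v$ assign elements of $\mathcal K_\alpha$ to variables of type $\alpha$, and let $v^\circ(x)=(t,t)$ when $v(x)=(t,h)$. We define $[\![x]\!]^v$ to be the second component of $v(x)$, and
$$[\![\lambda x.M]\!]^v(k)=[\![M]\!]^{v[k/x]},\qquad[\![MN]\!]^v=[\![M]\!]^v\big([\![N]\!]^{v^\circ},[\![N]\!]^v\big).$$
By induction on terms, these values are well defined and monotone in $v$. Let $\mathcal E$ consist of the sets $\mathcal E_\alpha$, the application $\varphi\cdot d=\varphi(d,d)$, and the above interpretation, where a value $d$ of a variable is read as $(d,d)$.

**Lemma 4.2.** *$\mathcal E$ is an effective finitary model.*

*Proof.* Only invariance under conversion needs checking. Since $(v[(t,h)/x])^\circ=v^\circ[(t,t)/x]$, induction on $M$ gives
$$[\![M[N/x]]\!]^v=[\![M]\!]^{v[k/x]}\qquad\text{for }k=([\![N]\!]^{v^\circ},[\![N]\!]^v).$$
This settles β. For δ, let $\varphi=[\![M]\!]^{v^\circ}$ and $\psi=[\![M]\!]^v$. Then
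$$[\![M(YM)]\!]^v=\psi\big(\mathrm{Fix}(\varphi),[\![Y]\!](\varphi,\psi)\big)=[\![Y]\!](\varphi,\psi)=[\![YM]\!]^v.\qquad∎$$

### 4.2. Correctness and completeness of the model

**Proposition 4.3.** *If $M$ is closed and $(q^0,\mathsf j)\in[\![M]\!]$, then $\mathcal A$ is unbounded on $BT(M)$.*

*Proof.* A pair $\theta=(m,n)\in\mathbb N^2$ evaluates weights by $\mathsf i\mapsto m$ and $\mathsf j\mapsto n$. We define relations $\models_\theta$ between closed terms and elements of $\mathcal E$, writing $N\models d$ when $N\models_\theta d$ for all $\theta$.

- At type $0$, $N\models_\theta d$ if for every $(q,w)\in d$ there is a run from $q$ on $BT(N)$ with at least $\theta(w)$ important nodes.
- At function types, $N\models_\theta\varphi$ if $NN'\models_\theta\varphi(t,h)$ whenever $t\le h$, $N'\models t$ and $N'\models_\theta h$.

These relations are invariant under conversion. The set $\{d:N\models_\theta d\}$ contains $\bot$ and is closed downwards and under joins. Consequently, $N\models_\theta\langle(t,L)\to\sigma\rangle$ iff $NN'\models_\theta\langle\sigma\rangle$ for all $N'$ with $N'\models t$ and $N'\models_\theta\langle\tau\rangle$ for every $\tau\in L$. The condition on $t$ does not mention $\theta$, so induction on a pure $\sigma$ gives
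$$N\models_\theta\langle\sigma[w,w']\rangle\quad\text{iff}\quad N\models_{(\theta(w),\theta(w'))}\langle\sigma\rangle.\tag{4}$$

We show that $Y\models[\![Y]\!]$. From $YF=_\delta F(YF)$ we get
$$F\models_\theta\psi,\quad YF\models t,\quad YF\models_\theta h\qquad\text{imply}\qquad YF\models_\theta\psi_t^*(h).\tag{5}$$
Let $F\models\varphi$ and $YF\models t$. Then $YF\models\varphi(t,t)$. Suppose also that $t$ and $\sigma$ satisfy the premises of (3). By (4), the first premise gives $YF\models_{(m,0)}\langle\sigma\rangle$ for all $m$. By (4) and (5), the second gives
$$YF\models_{(m+1,n)}\langle\sigma\rangle\quad\text{implies}\quad YF\models_{(m,n+1)}\langle\sigma\rangle.$$
Induction on $n$ yields $YF\models\langle\sigma\rangle$, and so $YF\models\langle\sigma[0,\mathsf j]\rangle$.

Thus every step in the construction of $\mathit{sat}(\varphi)$ preserves $YF\models t$. Hence $YF\models\mathrm{Fix}(\varphi)$, and (5) gives $Y\models[\![Y]\!]$.

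Clearly $a\models[\![a]\!]$ for $a\in\Sigma$. Now let $\gamma$ be a closed substitution such that $\gamma(x)\models t$ and $\gamma(x)\models_\theta h$ whenever $v(x)=(t,h)$. Then $N\gamma\models_\theta[\![N]\!]^v$, by induction on $N$. In the case of application we use that $\gamma$ satisfies the same assumption for $v^\circ$ and every $\theta$. In particular $M\models[\![M]\!]$, which proves the proposition. ∎

For the converse, we must extract an instance of (3) from a run with many important nodes. Fix a closed term $M$ of type $0$.

#### 4.2.1. Computations

We read each $Y$ in $M$ as $\lambda f.f^\infty$. Here $f^\infty$ is treated as the application $f\,f^\infty$, and has the value of $Yf$. This does not change the values of terms, and $M$ still has finitely many subterms.

A *closure* is a pair $(N,\rho)$ of a subterm and an environment mapping variables to closures. A *computation* is a finite tree of configurations $(q,N,\rho,S)$, where $S$ is a stack of closures. Its root is $(q^0,M,\emptyset,\varepsilon)$, and the children of each node are given by the Krivine machine:

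- $(q,NN',\rho,S)$ has the child $(q,N,\rho,cS)$. It *creates* the closure $c=(N',\rho)$.
- $(q,\lambda x.N,\rho,cS)$ has the child $(q,N,\rho[c/x],S)$.
- $(q,x,\rho,S)$ has the child $(q,N',\rho',S)$, where $\rho(x)=(N',\rho')$. This child is an *entry* of the closure $\rho(x)$.
- $(q,a,\rho,c_1\cdots c_r)$, with $c_l=(N_l,\rho_l)$, chooses a transition $(q,a,q_1,\dots,q_r)$. It has a child $(q_l,N_l,\rho_l,\varepsilon)$ for each $q_l\ne\top$. This child is an *entry* of $c_l$.

Closures created at different nodes are considered distinct. A *token* is a node of the last kind whose state is important. The machine computes head normal forms, so a run on $BT(M)$ with $n$ important nodes gives a computation with $n$ tokens.

We write $u\le u'$ when $u$ is an ancestor of $u'$, possibly equal to it. The *order* of a node is the order of the type of its term. Let $\mathit{In}(c)$ be the set of entries of $c$, and for $e\in\mathit{In}(c)$ let $\mathit{cr}(e)$ be the node that creates $c$.

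For a set $P$ of entries, let $T_P$ be the tree obtained from the computation by making $\mathit{cr}(e)$ the parent of $e$, for every $e\in P$. Taking all entries gives the *syntactic tree*. A downward path in it follows a path in the syntax of $M$.

We attach two sets of entries to a node $u$.

- $\mathit{Arg}(u)$ consists of all entries of the closures on the stack of $u$. They have smaller order than $u$.
- $\mathit{Free}(u)$ is the union of the sets $\mathit{Free}_x(u)$. An entry is in $\mathit{Free}_x(u)$ if its parent in the computation is a node with term $x$ in the syntactic subtree of $u$, and $x$ is not bound on the syntactic path from $u$ to that node.

The entries in $\mathit{Free}_x(u)$ are entries of the closure that the environment of $u$ assigns to $x$. The rules of the machine give the following identities, where $u'$ is the child of $u$ and $c$ is the closure pushed or popped.

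| Term at $u$ | $\mathit{Arg}$ | $\mathit{Free}$ |
|---|---|---|
| application | $\mathit{Arg}(u')=\mathit{Arg}(u)\sqcup\mathit{In}(c)$ | $\mathit{Free}(u)=\mathit{Free}(u')\sqcup\bigsqcup_{e\in\mathit{In}(c)}\mathit{Free}(e)$ |
| $\lambda x.N$ | $\mathit{Arg}(u)=\mathit{Arg}(u')\sqcup\mathit{In}(c)$ | $\mathit{Free}(u')=\mathit{Free}(u)\sqcup\mathit{In}(c)$, with $\mathit{In}(c)=\mathit{Free}_x(u')$ |
| variable | $\mathit{Arg}(u)=\mathit{Arg}(u')$ | $\mathit{Free}(u)=\{u'\}$ |
| constant | $\mathit{Arg}(u)$ is the set of children | $\mathit{Free}(u)=\emptyset$ |

#### 4.2.2. Selecting tokens

Let $X$ be a set of tokens, and let $X_u=\{\ell\in X:u\le\ell\}$. By induction on order, define
$$\mathit{own}(u)=X_u\setminus\bigcup\{\mathit{own}(e): e\in\mathit{Arg}(u),\ |\mathit{own}(e)|\ge2\}.$$
An entry $e$ is *heavy* if $|\mathit{own}(e)|\ge2$, and *light* otherwise. Let $\mathcal H$ be the set of heavy entries, and let $\mathit{sub}(u)$ be the set of elements of $X$ in the subtree of $u$ in $T_{\mathcal H}$. We want to choose a large $X$ for which every closure has few heavy entries.

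**Lemma 4.4.** *For every node $u$ we have a disjoint union*
$$X_u=\mathit{sub}(u)\ \sqcup\bigsqcup_{e\in \mathcal H\cap\mathit{Free}(u)}\mathit{own}(e)\ \sqcup\bigsqcup_{e\in \mathcal H\cap\mathit{Arg}(u)}\mathit{own}(e).$$
*So the first two parts form $\mathit{own}(u)$. In particular, a light entry $e$ satisfies $\mathcal H\cap\mathit{Free}(e)=\emptyset$ and $\mathit{own}(e)=\mathit{sub}(e)$.*

*Proof.* We argue by induction from the leaves of the computation, using the table.

At an application, start from the decomposition for $u'$. For each heavy $e\in\mathit{In}(c)$, split $\mathit{own}(e)$ into $\mathit{sub}(e)$ and the sets owned by $\mathcal H\cap\mathit{Free}(e)$. The sets $\mathit{sub}(e)$ and $\mathit{sub}(u')$ together form $\mathit{sub}(u)$. Light entries of $c$ contribute nothing to $\mathcal H\cap\mathit{Free}(u)$.

At an abstraction, the entries of $c$ only move between the last two parts.

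At a variable, $\mathit{own}(u')$ is the second part if $u'$ is heavy, and is $\mathit{sub}(u)$ if $u'$ is light. The other of these two parts is empty.

At a constant, every child $e$ has $\mathit{own}(e)=X_e$. The light children, together with $\{u\}\cap X$, give $\mathit{sub}(u)$. The heavy children give the last part. ∎

**Lemma 4.5.** *If $e$ is heavy and $\mathit{cr}(e)<u<e$, then $\mathit{own}(e)$ is contained in $\mathit{own}(u)$ or disjoint from it.*

*Proof.* We use induction on the depth of $e$. If $e\in\mathit{Arg}(u)$, the sets are disjoint.

Otherwise the closure of $e$ was popped at a node $b<u$. As $e$ is not a child of $b$, the node $b$ is an abstraction, and the parent of $e$ is an occurrence of the variable bound at $b$. On the syntactic path from $b$ to that occurrence, let $u'$ be the first node with $u\le u'$. Then $e\in\mathit{Free}(u')$, so $\mathit{own}(e)\subseteq\mathit{own}(u')$ by Lemma 4.4.

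If $u'=u$, we are done. If not, $u'$ is an entry with $\mathit{cr}(u')<u<u'<e$. It is heavy, and the induction hypothesis applies to it. ∎

A family of sets is *laminar* if any two of its members are nested or disjoint.

**Lemma 4.6.** *Fix $k$. Consider the entries $e$ of order $k$ such that $\mathit{own}(e)$ does not contain $\mathit{own}(e')$ for any heavy $e'$ of order less than $k$. Their sets $\mathit{own}(e)$ form a laminar family.*

*Proof.* Incomparable nodes own disjoint sets. So it suffices to show that, for such an $e$ and every $u\le e$ of order at most $k$, the set $\mathit{own}(e)$ is contained in $\mathit{own}(u)$ or disjoint from it.

We use induction on the order of $u$. Since $\mathit{own}(e)\subseteq X_u$, it is enough to prove the same alternative with $\mathit{own}(e')$ in place of $\mathit{own}(u)$, for each heavy $e'\in\mathit{Arg}(u)$.

If $e'\le e$, this is the induction hypothesis. If $e'$ and $e$ are incomparable, their sets are disjoint. If $e<e'$, then $\mathit{cr}(e')<u\le e<e'$, and Lemma 4.5 applies. The inclusion $\mathit{own}(e')\subseteq\mathit{own}(e)$ is excluded by assumption, so the sets are disjoint. ∎

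**Lemma 4.7.** *There is a number $m$, depending only on $M$, with the following property. For every $N$, every computation with sufficiently many tokens has a set $X$ of at least $N$ tokens for which each closure has at most $m$ heavy entries.*

*Proof.* Let $n$ bound the orders of nodes. For $k=0,\dots,n+1$ we construct sets of tokens $G_k\subseteq X^k$, with $|G_k|<3^k$, satisfying this invariant: with respect to $X^k$, every heavy entry of order less than $k$ owns at least two elements of $G_k$. We start with $G_0=\emptyset$ and with $X^0$ the set of all tokens.

Suppose we pass from $X^k$ to a subset $X'$ containing $G_k$. Induction on order shows that the heavy entries of order less than $k$ remain the same, and that for nodes of order at most $k$ the set $\mathit{own}(u)$ is just intersected with $X'$. So only the entries of order $k$ need attention.

Let $\mathcal F$ be the family of the sets $\mathit{own}(e)$ with $e$ of order $k$ and $|\mathit{own}(e)\cap G_k|\le1$. It is laminar, by the invariant and Lemma 4.6. Restrict it to $X^k\setminus G_k$, add the singletons and the whole set, and view the result as a tree under inclusion. Descend from the root, always to a largest child, and pick one token from every sibling passed on the way.

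If the degrees along this path are $d_1,d_2,\dots$, the set $Z$ of picked tokens satisfies
$$|X^k\setminus G_k|\le\prod_l d_l\le2^{\sum_l(d_l-1)}=2^{|Z|}.$$
Only the members on the path, which are nested, can contain two elements of $Z$.

Put $X^{k+1}=G_k\cup Z$. Among the restrictions of members of $\mathcal F$ to $X^{k+1}$ that have at least two elements, take the minimal ones. They are pairwise disjoint. At most $|G_k|$ of them meet $G_k$, and at most one avoids it. Adding two tokens from each to $G_k$ gives a set $G_{k+1}$ that satisfies the invariant and has size at most $3|G_k|+2$.

Take $X=X^{n+1}$. Its size tends to infinity with $|X^0|$. By Lemma 4.4, the heavy entries of one closure own disjoint sets, and each of these sets meets $G_{n+1}$. So $m=3^{n+1}$ suffices. ∎

Call a set $P$ of entries *admissible* if every closure has at most $m$ entries in $P$, and $P\cap\mathit{Free}(e)=\emptyset$ for every entry $e\notin P$.

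A *spine* for $P$ is a sequence of nodes with the same term $f^\infty$ and the same environment $\rho$, subject to two conditions. Each node after the first belongs to $P$ and is an entry of the closure created at the preceding node. The closure $\rho(f)$ has no entry in $P$.

**Lemma 4.8.** *For every $k$, every computation with sufficiently many tokens has an admissible set $P$, a spine containing nodes $u_0<\dots<u_k$, and tokens $\ell_0,\dots,\ell_{k-1}$, such that in $T_P$ each $\ell_a$ lies in the subtree of $u_a$ but not in that of $u_{a+1}$.*

*Proof.* Take a large $X$ from Lemma 4.7. The degree of $T_{\mathcal H}$ is bounded by a number $D$ depending only on $M$. Descend from its root, always to a child with the largest set $\mathit{sub}$, as long as this set has at least two elements. One step changes a size $s$ to a size of at least $(s-1)/D$. So the number of strict decreases on this path tends to infinity with $|X|$.

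Every entry on the path is heavy, since $\mathit{sub}(e)\subseteq\mathit{own}(e)$. The path is therefore a path of the syntactic tree. Apart from a number of steps bounded in terms of $M$, such a path consists of a single stretch of steps from $f^\infty$ to $f^\infty$. For large $X$, this stretch contains $k$ strict decreases. They give nodes $u_a$ and tokens $\ell_a\in\mathit{sub}(u_a)\setminus\mathit{sub}(u_{a+1})$.

Let $P=\{e\in \mathcal H:u_0\le\mathit{cr}(e)\}$. If $e$ is light, then $P\cap\mathit{Free}(e)=\emptyset$ by Lemma 4.4. The same holds if $e\in \mathcal H\setminus P$, because the closures in the environment of $e$ are created above $\mathit{cr}(e)$. So $P$ is admissible.

The closure bound to $f$ is created strictly above $u_0$, so the stretch from $u_0$ to $u_k$ is a spine for $P$. Finally, the path from $u_0$ to each $\ell_a$ is the same in $T_P$ as in $T_{\mathcal H}$. ∎

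#### 4.2.3. From computations to values

Fix an admissible set $P$. The *value* of a closure is defined recursively: $\mathit{val}(N,\rho)$ is the value of $N$ in $\mathcal E$ under the valuation $x\mapsto\mathit{val}(\rho(x))$.

A *marking* assigns distinct symbols among $\mathsf i,1,\mathsf j$ to at most three tokens. Given a marking, let $w(u)$ be the sum of the marks of the tokens $\ell\ge u$. For a node $u$ with configuration $(q,N,\rho,c_1\cdots c_r)$, define a pattern by induction on order:
$$\pi(u)=(\mathit{val}(c_1),L_1)\to\dots\to(\mathit{val}(c_r),L_r)\to(q,w(u)),\qquad L_l=\pi(P\cap\mathit{In}(c_l)).$$
Define also a valuation:
$$v_u(x)=\big(t,\ t\vee\langle\pi(P\cap\mathit{Free}_x(u))\rangle\big),\qquad\text{where }t=\mathit{val}(\rho(x)).$$
The node $u$ is *justified* if $\langle\pi(u)\rangle\le[\![N]\!]^{v_u}$.

**Lemma 4.9.** *If $u$ is not marked $\mathsf i$ or $\mathsf j$, and all its children in $T_P$ are justified, then $u$ is justified.*

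*Proof.* First observe that a justified entry $e\notin P$ of a closure $c$ satisfies $\langle\pi(e)\rangle\le\mathit{val}(c)$, because admissibility gives $v_e=v_e^\circ$.

If $u$ is a variable $x$ with child $e$ in the computation, then $\pi(u)=\pi(e)$. We have $\langle\pi(e)\rangle\le[\![x]\!]^{v_u}$, by the definition of $v_u$ if $e\in P$, and by the observation otherwise.

If $u$ is a constant, the same two cases show that the pattern of its child entering $c_l$ belongs to $\mathit{val}(c_l)\vee\langle L_l\rangle$. We conclude by (2) and the interpretation of constants. If $u$ is marked $1$, then its state is important, as required.

If $u$ is an abstraction with child $u'$, then by (2) and the table, $u$ is justified iff $u'$ is.

Finally, let $u$ be an application $NN'$ creating $c$, with child $u'$. Then $\pi(u')=(\mathit{val}(c),L)\to\pi(u)$, where $L=\pi(P\cap\mathit{In}(c))$. The node $u'$ and the entries in $P\cap\mathit{In}(c)$ are justified, and their valuations are below $v_u$. So $\langle\pi(u')\rangle\le[\![N]\!]^{v_u}$ and $\langle L\rangle\le[\![N']\!]^{v_u}$. Since $\mathit{val}(c)=[\![N']\!]^{v_u^\circ}$, equivalence (2) gives $\langle\pi(u)\rangle\le[\![NN']\!]^{v_u}$. ∎

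**Theorem 4.10.** *For every closed term $M$ of type $0$, the automaton $\mathcal A$ is unbounded on $BT(M)$ iff $(q^0,\mathsf j)\in[\![M]\!]_{\mathcal E}$.*

*Proof.* One direction is Proposition 4.3. For the other, apply Lemma 4.8 with $k$ large enough for the use of Ramsey's theorem below. Let $\alpha$ be the type of $f^\infty$, let $\varphi=\mathit{val}(\rho(f))$, and let $t=\mathrm{Fix}(\varphi)$. Every closure created on the spine has value $t$. As $\rho(f)$ has no entry in $P$, we have $v_u(f)=(\varphi,\varphi)$ at every node $u$ with environment $\rho$.

Let $z,z'$ be consecutive nodes of the spine. Suppose that no token marked $\mathsf i$ or $\mathsf j$ lies in the $T_P$-subtree of $z$ outside that of $z'$. By Lemma 4.9, all $T_P$-children of $z$ other than $z'$ are justified. So the child with term $f$ has a pattern below $\varphi$, and the others have patterns below $t$. By (2),
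$$\langle\pi(z)\rangle\le\varphi\big(t,\ t\vee\langle\pi(z')\rangle\big).\tag{6}$$

The *frame* of a node $u$ is the finite tree with root $u$ in which the children of a node $y$ are the entries in $P\cap\mathit{Arg}(y)$. They are grouped by stack position and listed in some fixed order. Each node is labelled with its state and with the values of the closures on its stack. Orders decrease along the frame, and closures have at most $m$ entries in $P$. So the number of frames of type $\alpha$, up to isomorphism, is bounded in terms of $M$ and $\mathcal A$.

The *trace* of a token $\ell$ in $u$ is the set of positions of the frame occupied by ancestors of $\ell$ in the computation. The pattern $\pi(u)$ is determined by the frame and the traces of the marked tokens.

Colour each pair $a<b$ with $|\mathcal E_\alpha|\le a<b<k$ by the frames of $u_a$ and $u_b$, the trace of $\ell_a$ in $u_b$, and the trace of $\ell_b$ in $u_a$. The number of colours does not depend on $k$. By Ramsey's theorem there is a monochromatic set $a_1<\dots<a_5$. Put
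$$u=u_{a_2},\qquad u'=u_{a_4},\qquad \ell=\ell_{a_1},\qquad \ell'=\ell_{a_3},\qquad \ell''=\ell_{a_5}.$$
The nodes $u$ and $u'$ have the same frame. The traces of $\ell$ in $u$, of $\ell$ in $u'$, and of $\ell'$ in $u'$ are one set $I$. The traces of $\ell'$ in $u$, of $\ell''$ in $u$, and of $\ell''$ in $u'$ are one set $J$. Let $\sigma$ be the pure pattern obtained from this frame by putting $\mathsf i$ in the weights at positions in $I$, and $\mathsf j$ in the weights at positions in $J$. We use three markings.

*First marking: $\ell\mapsto\mathsf i$.* Here $\pi(u)=\sigma[\mathsf i,0]$. The $T_P$-subtree of $u$ has no marked token, so $u$ is justified by Lemma 4.9. Thus $\langle\sigma[\mathsf i,0]\rangle\le t$.

*Second marking: $\ell\mapsto\mathsf i$, $\ell'\mapsto1$, $\ell''\mapsto\mathsf j$.* Here $\pi(u)=\sigma[\mathsf i,\mathsf j+1]$ and $\pi(u')=\sigma[\mathsf i+1,\mathsf j]$. Inequality (6) applies at every step from $u$ to $u'$, so
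$$\langle\sigma[\mathsf i,\mathsf j+1]\rangle\le\varphi_t^*\big(\langle\sigma[\mathsf i+1,\mathsf j]\rangle\big).$$
Since $t\le\mathit{sat}(\varphi)$, both premises of (3) hold for $\mathit{sat}(\varphi)$. Therefore $\langle\sigma[0,\mathsf j]\rangle\le\mathit{sat}(\varphi)$.

*Third marking: $\ell''\mapsto\mathsf j$.* Here $\pi(u)=\sigma[0,\mathsf j]$, and (6) applies at every step from $u_0$ to $u$. Let $t_0=\mathit{sat}(\varphi)$ and $t_{s+1}=\varphi(t_s,t_s)$. Since $t\le t_s$ for all $s$, induction shows that the spine node $s$ steps above $u$ has a pattern below $t_s$. The node $u_0$ is at least $|\mathcal E_\alpha|$ steps above $u$. Hence $\langle\pi(u_0)\rangle\le t$, which means that $u_0$ is justified.

In this marking, the only marked token lies in the $T_P$-subtree of $u_0$. By Lemma 4.9, all nodes outside that subtree are justified as well. In particular the root is justified, and its pattern is $(q^0,\mathsf j)$. ∎

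## 5. Reflection and composition of models

It remains to nest basic properties. We show that the reflection of [SW15a], slightly adjusted, is an operation on models.

Let $\mathcal S$ be a finitary model in which a set $D\subseteq\mathcal S_0$ recognizes the one-node tree $\Omega$. The signature $\Sigma^{\mathcal S}$ has a copy $a^d$ of each $a\in\Sigma$, and a leaf $\mathsf{div}^d$, for every $d\in\mathcal S_0$.

For closed $M$ of type $0$, define a tree $\mathit{rBT}(M)$ as follows. If $M=_{\beta\delta}aM_1\cdots M_r$, it has root $a^{[\![M]\!]}$ and subtrees $\mathit{rBT}(M_l)$. If $M$ is unsolvable, it is the leaf $\mathsf{div}^{[\![M]\!]}$. This tree contains no $\Omega$.

**Lemma 5.1.** *Let $\mathcal S'$ be a finitary model over $\Sigma^{\mathcal S}$. There is a finitary model in which the value of every closed $M$ of type $0$ is a pair $([\![M]\!]_{\mathcal S},[\![M']\!]_{\mathcal S'})$, where $M'$ is closed and $BT(M')=\mathit{rBT}(M)$ whenever $M$ is solvable. It is effective if $\mathcal S$ and $\mathcal S'$ are.*

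*Proof.* If $\mathcal S_\alpha=\{d_1,\dots,d_k\}$, let $[\alpha]=0^k\to0$, and let $\overline{d_l}$ be the $l$-th projection, of type $[\alpha]$. With $\vec z$ a full list of arguments, put
$$\widehat N=\lambda\vec z.\,N\vec z,\qquad \mathsf{case}\ y\ \{d\mapsto N_d\}=\lambda\vec z.\ y\,(N_{d_1}\vec z)\cdots(N_{d_k}\vec z).$$
Then $\mathsf{case}\ \overline{d_l}\ \{d\mapsto N_d\}=_\beta\widehat{N_{d_l}}$.

Let $0^\bullet=0$ and $(\alpha\to\beta)^\bullet=\alpha^\bullet\to[\alpha]\to\beta^\bullet$. For a valuation $v$ in $\mathcal S$, we translate terms of type $\alpha$ to terms of type $\alpha^\bullet$:
$$
\begin{aligned}
[x,v]&=\widehat x,\\
[MN,v]&=[M,v]\ [N,v]\ \overline{[\![N]\!]^v},\\
[\lambda x.M,v]&=\lambda x\,y.\ \mathsf{case}\ y\ \{d\mapsto[M,v[d/x]]\},\\
[Y,v]&=\lambda f\,y.\ \mathsf{case}\ y\ \{d\mapsto Y(\lambda x.\,f\ \widehat x\ \overline{[\![Y]\!]\cdot d})\},\\
[a,v]&=\lambda x_1y_1\dots x_ry_r.\ \mathsf{case}\ \vec y\ \{\vec d\mapsto a^{[\![a]\!]\cdot d_1\cdots d_r}\,N_1\cdots N_r\}.
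\end{aligned}
$$
The last line uses nested cases, and $N_l$ is $\mathsf{div}^{d_l}$ if $d_l\in D$, and $x_l$ otherwise.

Induction on $M$ shows that $[M,v]=_\beta\widehat{[M,v]}$, and then that
$$[M[N/x],v]=_\beta\big[M,v[[\![N]\!]^v/x]\big]\,\big[[N,v]/x\big].$$
So the translation respects β. For δ, let $Z=Y(\lambda x.[M,v]\,\widehat x\,\overline{[\![YM]\!]^v})$. Then $[YM,v]=_\beta\widehat Z$, and
$$Z=_{\beta\delta}[M,v]\ \widehat Z\ \overline{[\![YM]\!]^v}=_\beta[M(YM),v].$$
The last term is β-equal to its own expansion, so it is also βδ-equal to $\widehat Z$.

The elements of type $\alpha$ in the new model are the pairs $(d,d')\in\mathcal S_\alpha\times\mathcal S'_{\alpha^\bullet}$ with $[\![\widehat x]\!]^{[d'/x]}=d'$. We put
$$(d,d')\cdot(e,e')=(d\cdot e,\ d'\cdot e'\cdot[\![\overline e]\!]),\qquad [\![M]\!]^{(v,v')}=\big([\![M]\!]^v,\ [\![\,[M,v]\,]\!]^{v'}\big).$$
In both formulas the second component is the value of a term β-equal to its expansion, so the results are elements of the model. The conditions of Definition 2.1 follow from the identities above.

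Finally, take $M'=[M,\emptyset]$. If $M=_{\beta\delta}aM_1\cdots M_r$, then $M'=_{\beta\delta}a^{[\![M]\!]}N_1\cdots N_r$. Here $N_l$ is $\mathsf{div}^{[\![M_l]\!]}$ if $M_l$ is unsolvable, and $[M_l,\emptyset]$ otherwise. By induction on depth, $BT(M')=\mathit{rBT}(M)$. ∎

**Theorem 5.2.** *For every sentence of $\mathrm{MSO{+}U^{fin}}$ over $\Sigma\cup\{\Omega\}$, one can construct an effective finitary model of the λY-calculus recognizing it.*

*Proof.* Take the relabellings of Theorem 2.3, and let $t_l(M)$ be the result of applying the first $l$ of them to $BT(M)$. We construct effective finitary models $\mathcal S^l$ such that the root label of $t_l(M)$ can be computed from the value of $M$ in $\mathcal S^l$. The last of these models recognizes the sentence.

The root label of $BT(M)$, including $\Omega$, can be tested by insightful TAC automata. So the main theorem of [SW15a] and a product give $\mathcal S^0$.

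Suppose $\mathcal S^l$ is given. It recognizes the tree $\Omega$, since relabellings retain the original labels. Relabellings commute with taking subtrees, so $t_l(M)$ is a letter-to-letter image of $\mathit{rBT}(M)$, taken with respect to $\mathcal S^l$. Each basic property used by the next relabelling is therefore a basic property of $\mathit{rBT}(M)$.

This tree has no $\Omega$, so Theorem 2.2 or Theorem 4.10 provides a model for each of these properties. Let $\mathcal S'$ be their product, and let $\mathcal S^{l+1}$ be given by Lemma 5.1.

The first component of the value of $M$ gives the root label of $t_l(M)$, and tells whether $M$ is solvable. If it is, the second component gives the new truth values. If it is not, then $t_l(M)$ is a fixed one-node tree, on which they are computed directly. ∎

**Remark.** The theorem goes beyond MSO even when only Böhm trees are considered. Take the tree $b\,(\mathsf{nil})\,(b\,(\mathsf s\,\mathsf{nil})\,(b\,(\mathsf s^2\mathsf{nil})\cdots))$, and replace each chain by the shortest chain with the same MSO theory up to a given quantifier rank. The result is a regular tree with the same theory up to that rank. Both trees are Böhm trees of λY-terms, but only the first has arbitrarily long chains.

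## 6. Conclusions

Effective finitary models reach beyond regular properties: they exist for all of $\mathrm{MSO{+}U^{fin}}$. They do not exist for all cost automata. The contrast is already visible for TAC automata with one counter. If the automaton is deterministic, boundedness of its counter is expressed with a single $\mathsf U$ quantifier, and Theorem 5.2 gives a model. If it may choose its transitions so as to keep the counter small, Theorem 3.3 shows that there may be neither a model nor an algorithm.

We have not characterized the properties that finitary models recognize, and our construction does not treat the tuple quantifier of [BP24]. Corollary 3.4 shows that the approach of [BCCP] to downward closures of tree languages does not extend to unsafe schemes. It does not settle whether those closures are computable.
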